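\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{quest}[theorem]{Question}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title{On invariant double rays and critical percolation\\ in amenable transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How close to one-dimensional can an invariant random subgraph of an amenable transitive graph $G$ be? We prove the following, in response to three questions of Beringer, Pete and Tim\'ar.
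\begin{itemize}
\item $G$ contains an invariant random double ray. If $G$ is any Cayley graph of a torsion-free amenable group, the double ray can have density $1-\eps$. Thus the invariant Lov\'asz problem has an asymptotically positive answer for these groups.
\item $G$ has an invariant random spanning tree whose growth is almost surely linear and uniformly subexponential.
\item $G$ has invariant bi-Lipschitz spanning subgraphs with $p_c$ arbitrarily close to $1$.
\end{itemize}
The existence of an exactly spanning double ray remains open, as does the last statement for nonamenable groups of cost 1.
\end{abstract}

\section{Introduction}

\subsection{Motivation and results}

By a theorem of Ornstein and Weiss \cite{OW}, the elements of an infinite amenable group can be arranged in an invariant random line. The steps of this line need not be edges of a given Cayley graph, and much less is known if only those edges may be used. There is always an invariant spanning tree with at most two ends \cite{BLPS}. Such a tree has $p_c=1$, but it may grow exponentially, and then graphs that approximate it locally may have $p_c$ far from $1$.

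Beringer, Pete and Tim\'ar met this obstacle while studying the locality of $p_c$ for unimodular random graphs. (For transitive graphs, locality has since been proved in \cite{EH}.) They asked the following \cite[Questions 4.4 and 4.5]{BPT}.
\begin{itemize}
\item[(Q1)] Does every Cayley graph of a group of cost 1, or at least of an amenable group, have invariant bi-Lipschitz spanning subgraphs with $p_c\to1$?
\item[(Q2)] Does every amenable Cayley graph have an invariant spanning tree of subexponential growth?
\item[(Q3)] Does it even have an invariant spanning double ray (two-way infinite path)?
\end{itemize}
For groups of subexponential growth, (Q1) and (Q2) are settled in \cite{BPT}. Question (Q3) is the invariant form of Lov\'asz' problem on Hamiltonian paths. Georgakopoulos and Lehner \cite{GL} answered it for Abelian groups and for cubes of amenable Cayley graphs; see \cite[Section 1.7]{KR} for its present status. For finite transitive graphs there has been rapid progress \cite{CHS,LM}, culminating in the theorem of Ma and Zhao \cite{MZ} that there is always a cycle of linear length. A local limit of long cycles, however, may consist of infinitely many double rays. Our first result produces a single one.

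\begin{theorem}\label{t.ray}
{\rm(a)} Every amenable transitive graph contains an invariant random double ray.

{\rm(b)} Let $G$ be a one-ended amenable Cayley graph in which some generator has infinite order. For every $\eps>0$ there is an invariant random double ray $P\subseteq G$ with $\pr(o\in P)\ge1-\eps$.
\end{theorem}

An infinite finitely generated torsion-free amenable group is either one-ended or $\mathbb Z$, and $\mathbb Z$ is covered by \cite{GL}. So the conclusion of (b) holds for all Cayley graphs of all such groups. Both parts rest on the following principle, proved in Section~\ref{s.ray}.

\begin{theorem}\label{t.merge}
Let $\F$ be an invariant random union of infinitely many disjoint double rays in an amenable transitive graph. For every $\eps>0$ there is an invariant random double ray $P$ with $\pr(o\in P)\ge\pr(o\in\F)-\eps$.
\end{theorem}

In Section~\ref{s.tree} we answer (Q2). The first bound below is of the smallest possible order. The second gives uniform subexponential growth, the notion used in \cite{BPT}.

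\begin{theorem}\label{t.tree}
Every amenable transitive graph has an invariant random two-ended spanning tree $T$ such that, almost surely, for all vertices $v$,
\[
\limsup_{r\to\infty}\frac{|B_T(v,r)|}{r}<\infty
\qquad\text{and}\qquad
|B_T(v,r)|\le \exp\big(C\sqrt r\log^2r\big)\ \text{ for all }r\ge2,
\]
where $C$ is deterministic.
\end{theorem}

In Section~\ref{s.pc} we answer the amenable case of (Q1). This does not follow from Theorem~\ref{t.tree}: the edges that must be added to a tree to make it bi-Lipschitz can have small density, but they may be clumped. The proof uses a different construction.

\begin{theorem}\label{t.pc}
Let $G$ be an amenable transitive graph and $p<1$. There is an invariant random bi-Lipschitz spanning subgraph $H$ of $G$ in which the Bernoulli$(p)$ cluster of $o$ has finite expected size, even after averaging over $H$. In particular, $p_c(H)\ge p$ almost surely.
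\end{theorem}

\subsection{Notation}

\noindent{\bf Graphs.} Throughout, $G=(V,E)$ is an infinite, connected, amenable transitive graph of finite degree $d$, and $o\in V$. Balls are denoted by $B(v,r)$, with a subscript if the graph is not $G$, and $N_r(A)$ is the $r$-neighbourhood of $A$. Disjoint means vertex-disjoint. For finite $\sigma\subset V$, let $\partial\sigma$ be the outer vertex boundary and $\bar\sigma=\sigma\cup\partial\sigma$. Let $G_\sigma$ be the graph on $\bar\sigma$ formed by the edges with at least one endpoint in $\sigma$.

\medskip
\noindent{\bf Random subgraphs.} Invariance refers to a fixed closed transitive subgroup $\Gamma\le\Aut(G)$. In Theorem~\ref{t.ray}(b) this is the group of the Cayley graph; elsewhere it is arbitrary. All random objects in a construction are jointly invariant. A random spanning subgraph $H$ is \emph{bi-Lipschitz} if $\dist_H\le C\dist_G$ a.s.\ for a deterministic $C$.

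\subsection{Tools from invariant percolation}

We use the following known facts.
\begin{itemize}
\item[(A1)] $\Gamma$ is unimodular \cite{SW}, so the Mass Transport Principle holds. In particular, one cannot invariantly mark a finite nonempty part of an infinite class of an invariant partition.
\item[(A2)] There are invariant partitions $\Pi_n$ of $V$ into finite cells such that any two vertices share a cell with probability tending to $1$. Every component of an invariant subgraph has at most two ends \cite[Section 5]{BLPS}.
\item[(A3)] In every component of an invariant subgraph one can invariantly choose a spanning tree with the same number of ends \cite{BLPS,T}.
\item[(A4)] If $|\partial\sigma_n|/|\sigma_n|\to0$ and $H_n\subseteq G[\sigma_n]$, then $H_n$, seen from a uniform vertex of $\sigma_n$, converges locally along a subsequence to an invariant subgraph of $G$ \cite[Theorem 3.2]{AL}.
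\item[(A5)] Either $G$ has two ends and linear growth, or it has one end and there is $a\in(0,1]$ with $|\partial A|\ge a\sqrt{|A|}$ for all finite $A$. Indeed, superlinear growth is at least quadratic by the theorems of Gromov and Trofimov, and the Coulhon--Saloff-Coste inequality applies; see \cite{LP}.
\end{itemize}
Several processes below are built from countably many independent nondegenerate coins. An almost sure statement about such a process stays true after any finitely many coins are changed. We call this \emph{finite energy}, and use it in the manner of Burton and Keane \cite{BK}.

If $G$ has two ends, then Theorems~\ref{t.ray}(a) and~\ref{t.tree} follow from (A3), and Theorem~\ref{t.pc} holds with $H=G$. In their proofs we therefore assume that $G$ is one-ended.

\subsection{Well-connected F\o lner sets}

\begin{lemma}\label{l.set}
Let $G$ be one-ended. There is $b>0$ such that for all $s\ge1$ and $\eta>0$ some finite nonempty $\sigma\subset V$ has the following properties.
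\begin{itemize}
\item[\rm(i)] Every component of $G[\sigma]$ has at least $s$ vertices.
\item[\rm(ii)] $|\partial(\sigma\setminus A)|\ge|\partial\sigma|-\eta|A|$ for all $A\subseteq\sigma$. In particular, $|\partial\sigma|\le\eta|\sigma|$.
\item[\rm(iii)] For every partition $\bar\sigma=U\cup U'$, at least $b\sqrt{\min\{|U|,|U'|\}}$ edges of $G_\sigma$ join $U$ to $U'$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $h_0=\min\{\eta/(2+2sd),1/(6s)\}$. Take a finite connected set $\Phi$ with $|\Phi|\ge s$ and $|\partial\Phi|\le h_0|\Phi|$. Among the nonempty subsets of $\Phi$ satisfying (i), let $\sigma$ minimise $(|\partial\sigma|-\frac a2\sqrt{|\sigma|})/|\sigma|$. Let $h\le h_0$ be the minimum, and put $f(x)=hx+\frac a2\sqrt x$. By (A5), $f(|\sigma|)=|\partial\sigma|\le2h|\sigma|$, so concavity gives
\begin{equation}\label{e.conc}
f(|\sigma|-y)\ge|\partial\sigma|-2hy\qquad(0\le y\le|\sigma|).
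\end{equation}
For $A\subseteq\sigma$, let $A^\circ$ be the union of the components of $G[A]$ with at least $s$ vertices. Every other component sends an edge to $\sigma\setminus A$. Writing $e(\cdot,\cdot)$ for the number of edges between two sets, we get
\begin{equation}\label{e.big}
|\partial A|\ge|\partial A^\circ|\ge f(|A^\circ|),\qquad |A^\circ|\ge|A|-s\,e(A,\sigma\setminus A).
\end{equation}
Applying this to $\sigma\setminus A$ and using \eqref{e.conc} gives (ii).

For (iii), let $e$ be the number of edges in question, $A=U\cap\sigma$ and $A'=U'\cap\sigma$, with $x=|A|\le|A'|$. Then $|\partial A|+|\partial A'|\le|\partial\sigma|+2e$. If $x\le2se$, then $|\partial A'|\ge|\partial\sigma|-6hse$ and $|\partial A|\ge a\sqrt x$, so $a\sqrt x\le3e$. If $x>2se$, then $u=|A^\circ|$ and $v=|(A')^\circ|$ are at least $x/2$. Since $\sqrt u+\sqrt v-\sqrt{u+v}\ge\frac12\sqrt{\min\{u,v\}}$, \eqref{e.conc} and \eqref{e.big} give
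\[
|\partial A|+|\partial A'|\ge f(u+v)+\tfrac a6\sqrt x\ge|\partial\sigma|-4hse+\tfrac a6\sqrt x .
\]
In both cases $a\sqrt x\le18e$. As $|U|\le(d+1)x+e$, we may take $b=a/(19\sqrt{d+1})$.
\end{proof}

\section{Invariant double rays}\label{s.ray}

We first merge finite cycles. Merging them forever gives no control on the number of double rays in the limit, because later steps keep reopening earlier connections. In Subsection~\ref{ss.lines} we avoid this by leaving a sparse random set of the double rays in place. The others are closed up into finite cycles, merged, and inserted into the remaining double rays as finite detours.

\subsection{Merging finite cycles}

A \emph{rung} of a subgraph $D$ is a nontrivial path that shares with $D$ its two endpoints and nothing else. The scheme of raising the minimum cycle length geometrically, and the use of Mader's theorem in Corollary~\ref{c.lines}, appear in Ma and Zhao \cite{MZ}, who credit Segal and Verstra\"ete. We need a version that keeps track of edges, so we give a proof.

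\begin{lemma}\label{l.switch}
Let $x\ge10^4$ be an integer. Let $D$ be a union of disjoint cycles, each of length at least $x$, with total length at most $M$. Call a cycle \emph{short} if its length is less than $3x/2$. Suppose that there are at least $4x^{-2/3}M$ disjoint rungs, each joining a short cycle to a different cycle. Then, for some $t\ge1$, one can delete at most $2tx^{5/6}$ edges and add at most $2t$ of these rungs to get a union of disjoint cycles of length at least $x$, with $t$ fewer short cycles.
\end{lemma}

\begin{proof}
Let $w=\lceil x^{5/6}\rceil\le x/4$. On a cycle of length $\ell$, place $\lfloor\ell/x\rfloor$ \emph{windows} of $w$ consecutive vertices, starting at positions $u,u+x,u+2x,\dots$. Here $u$ is uniform, independently for different cycles. There are at most $M/x$ windows, and a short cycle has exactly one. Each vertex is covered with probability at least $w/(2x)$, so the expected number of the given rungs with both ends covered is at least $M/x$.

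For some outcome, the loopless multigraph of windows and rungs therefore contains a cycle, possibly of length two. Add the rungs of this cycle, and in each of its windows delete the subpath between the two rung ends. If $t$ of these windows lie on short cycles, there are at most $2t$ of them in all. Each new cycle alternates between rungs and pieces of old cycles with at least $x-w$ vertices. It has at least two such pieces, because rungs join different cycles. Hence it is not short.
\end{proof}

We apply the lemma in \emph{stages}. The first stage has $x=L$, and $x$ is replaced by $\lceil3x/2\rceil$ from one stage to the next. If the total length never exceeds $M$ during a stage, then the values of $t$ in that stage sum to at most $M/x$. So the stage deletes at most $2x^{-1/6}M$ edges and uses at most $2M/x$ rungs.

\begin{cor}\label{c.rungs}
For every $\eta>0$ there is $L$ with the following property. In a graph with $n$ vertices, let $D$ be a union of disjoint cycles of length at least $L$, and let $\RR$ be a set of disjoint rungs of $D$. Then $D\cup\RR$ contains a union $D'$ of disjoint cycles such that all but $\eta n$ edges of $D$ lie in $D'$, and all but $\eta n$ members of $\RR$ have both ends on the same cycle of $D'$.
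\end{cor}

\begin{proof}
In each stage, apply Lemma~\ref{l.switch} with $M=n$ as long as possible, using the unused members of $\RR$ whose ends are both still present. Then \emph{retire} the remaining short cycles: they go into $D'$ and take no further part.

A member of $\RR$ can fail the conclusion in three ways. It may be used, it may lose an end, or it may join a cycle that is being retired to another unretired cycle. In each stage, fewer than $4x^{-2/3}n$ rungs are of the last kind. Summing over the stages, the numbers of lost edges and failed rungs are $O(L^{-1/6})n$.
\end{proof}

\begin{cor}\label{c.lines}
If $G$ is one-ended, it contains an invariant random nonempty union of disjoint double rays.
\end{cor}

\begin{proof}
The two halves of a bi-infinite geodesic are joined outside every ball, so $G$ has arbitrarily long cycles. Fix one of large length $L$. Take $\sigma$ from Lemma~\ref{l.set}, and a maximal family of disjoint translates of the cycle inside $\sigma$. For all small $\eta$, its total length is at least $|\sigma|/(2|B(o,L)|)$.

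Run the stages in $G_\sigma$, stopping as soon as one cycle is left. In each stage apply Lemma~\ref{l.switch} as long as possible, and then delete the remaining short cycles. Suppose that there are $k\ge1$ of them, and let $M$ be the largest total length during the stage. Consider the classes consisting of the individual short cycles and of the union of all other cycles, if there are any. There are at least two classes, and the maximum number $\nu$ of disjoint rungs between different classes is less than $4x^{-2/3}M$. By Mader's theorem, some set $Y$ of at most $2\nu$ vertices meets all such rungs (\cite{Ma}; this form is derived in \cite[Section 2.2]{MZ}).

Enlarge each class by the components of $G_\sigma-Y$ that meet it. The enlarged classes are disjoint, and every edge leaving one of them meets $Y$. Lemma~\ref{l.set}(iii) gives $kb\sqrt x\le2d|Y|$, so the deleted cycles have total length $O(x^{-1/6})M$. Thus each stage multiplies the total length by at least $1-O(x^{-1/6})$. For $L$ large we end with a cycle of length at least $|\sigma|/(4|B(o,L)|)$.

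Now let $\eta\to0$ and use (A4). The limit has positive density, and all its components are double rays. Condition it to be nonempty.
\end{proof}

\subsection{Merging double rays}\label{ss.lines}

We call the components of a union of disjoint double rays its \emph{lines}.

\begin{lemma}\label{l.cut}
Let $K$ be an invariant subgraph of $G$, and $\F\subseteq K$ an invariant union of disjoint double rays. Almost surely the following holds for every line $\ell$ and every finite edge set $X$ disjoint from $E(\ell)$. If $K_\ell$ is the component of $K$ containing $\ell$, then $K_\ell-X$ has only one infinite component.
\end{lemma}

\begin{proof}
Call $v\in\ell$ \emph{$n$-bad} if some $X$ contained in $B_K(v,n)$ violates the claim. By (A1), a line with an $n$-bad vertex has infinitely many. Take three of them, $v_1,v_2,v_3$, with disjoint balls, and corresponding sets $X_i$. Let $A_i$ be an infinite component of $K_\ell-X_i$ missing $\ell$. For $j\ne i$, the graph $\ell\cup B_K(v_j,n)$ is connected and avoids $X_i$, so $A_i$ misses it. Hence $A_1,A_2,A_3$ are distinct infinite components of $K_\ell-(X_1\cup X_2\cup X_3)$. This contradicts (A2).
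\end{proof}

\begin{prop}\label{p.step}
Let $\F$ be as in Theorem~\ref{t.merge}, $R\ge1$ and $\eps\in(0,1)$. There is an invariant union $\F'$ of infinitely many disjoint double rays such that $\pr(e\in\F\triangle\F')\le\eps$ for every edge $e$, and
\[
\pr\big(V(\F)\cap B(o,R)\text{ is contained in one line of }\F'\big)\ge1-\eps .
\]
\end{prop}

\begin{proof}
Fix an integer $k\ge5|B(o,R)|/\eps$.

\medskip\noindent{\it Step 1: the backbone.}
Put each line into a set $\BB$ independently with probability $q\in(0,1)$, and let $G'=G-V(\BB)$. In each component of $G'$ that contains a finite odd number of lines, discard a uniformly chosen line. Let $\F^*$ be the union of the lines that are neither in $\BB$ nor discarded. A \emph{region} is a component of $G'$ containing a line of $\F^*$.

Choose $R'\ge R$ such that $B(o,R')$ meets at least $k$ lines with probability at least $1-1/k$. Then choose $q$ so small that this ball misses $\BB$ with probability at least $1-1/k$. It follows that
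\begin{equation}\label{e.region}
\pr\big(\text{all lines meeting $B(o,R)$ lie in $\F^*$ and in one region}\big)\ge1-\frac{2+|B(o,R)|}{k}.
\end{equation}

A \emph{socket} of a region $A$ consists of a finite segment $I$ of a line of $\BB$, together with $k$ disjoint paths from $I$ to $\F^*\cap A$ whose inner vertices lie in $A\setminus\F^*$. The ends of these paths on $\F^*$ are the \emph{feet} of the socket.

Every region has a socket. Indeed, $A$ is adjacent to some $\ell\in\BB$. Let $Y$ be a finite vertex set. Change the coin of $\ell$, and apply Lemma~\ref{l.cut} to the resulting $G'$, taking for $X$ the edges that meet $Y$ and are not in $\ell$. This is allowed by finite energy. It shows that a tail of a line of $\F^*$ in $A$ is joined to $\ell$ through $A$ by a path avoiding $Y$. Since $Y$ was arbitrary, there are infinitely many disjoint paths of the required kind.

\medskip\noindent{\it Step 2: sparse rungs and sockets.}
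A \emph{gadget} is a socket, or a rung of $\F^*$ in $G'$. Propose each gadget independently, with a positive probability depending only on its number of vertices. Take these probabilities so small that the expected number of proposed gadgets containing $o$ is at most $\eps/4$. Accept a proposed gadget if it is disjoint from all other proposed gadgets. Changing finitely many coins changes the status of only finitely many gadgets, and any given gadget can be made accepted in this way. Let $K$ be the union of $\F^*$ and the accepted rungs. Its degrees are at most $3$.

Every region has an accepted socket. Otherwise a finite change would give a region with a finite nonzero number of them, contradicting (A1).

In every region, $K$ is connected. Otherwise some rung joins two components of $K$. Make this rung accepted. The lines at its ends now lie in one component, but they are separated by the finitely many edges of newly accepted rungs. This contradicts Lemma~\ref{l.cut}.

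\medskip\noindent{\it Step 3: closing the lines.}
Every finite edge cut of a component of $K$ contains an even number of edges of $\F^*$. This is clear if one side is finite, so suppose that both are infinite. If a line had both tails on one side, then moving finitely many vertices would give a finite cut avoiding that line, contrary to Lemma~\ref{l.cut}. So every line of the component crosses the cut an odd number of times. The number of these lines is then finite, hence even by Step 1.

Choose spanning trees of the components of $K$ by (A3). Each tree has as many ends as its component, and at most two. Hence the cut of $K$ defined by any tree edge $f$ is finite. For a non-tree edge $e$, let $C_e$ be its fundamental cycle; it contains $f$ exactly when $e$ lies in this cut. By the parity just proved,
\[
\F^*=\sum_{e}C_e\pmod 2,
\]
where $e$ runs over the non-tree edges of $\F^*$, and every edge occurs in finitely many terms.

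Take the partitions $\Pi_n$ of (A2), independent of everything so far. Let $D_n$ be the sum of the terms $C_e$ that are contained in a cell of $\Pi_n$. Its degrees are even and at most $3$, so it is a union of disjoint cycles, each inside a cell. Moreover, $\pr(e\in D_n\triangle\F^*)\to0$ for every edge $e$.

\medskip\noindent{\it Step 4: merging the cycles.}
Let $\eta>0$, and take $L$ from Corollary~\ref{c.rungs}. Apply that corollary in each cell to the cycles of $D_n$ of length at least $L$, and to the accepted rungs in the cell that are rungs of their union. Choose uniformly among the possible outcomes, and let $D'\subseteq K$ be the union over all cells. By mass transport, $o$ is an endpoint of an exceptional edge or rung with probability at most $4\eta$.

Let $n\to\infty$, and let $\eta\to0$ sufficiently slowly. Then $\pr(e\in\F^*\setminus D')\to0$ for every edge $e$. Also, for every fixed path, the probability that it is an accepted rung whose ends are not on one cycle of $D'$ tends to $0$. Recall that $K$ is connected in each region and does not depend on $n$ or $\eta$. So any finite set of vertices of $\F^*$ in one region, chosen without reference to $n$ and $\eta$, lies on one cycle of $D'$ with probability tending to $1$. On the event in \eqref{e.region}, we apply this to $V(\F)\cap B(o,R)$ together with the feet of an accepted socket of that region.

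\medskip\noindent{\it Step 5: inserting the cycles.}
Each cycle of $D'$ that contains all feet of some accepted socket chooses one such socket uniformly. The other cycles are dropped. The feet cut the cycle into $k$ arcs; delete a uniformly chosen one. The rest of the cycle and two paths of the socket form a path with both ends on the segment $I$. Substitute it for the subpath of $I$ between those ends.

The accepted sockets are disjoint, and they meet $K$ only in their feet. So these substitutions turn $\BB$ into a union $\F'$ of infinitely many disjoint double rays.

Every edge of $\F'\setminus\F$ belongs to a proposed gadget, so $\pr(e\in\F'\setminus\F)\le\eps/4$. A given vertex or edge of an inserted cycle is deleted with conditional probability at most $1/k$. By \eqref{e.region} and Step 4, the event in the statement fails with probability at most $(2+2|B(o,R)|)/k+o(1)$. The same bound holds for $\pr(e\in\F\setminus\F')$ when $e$ is incident to $o$. This bound is less than $3\eps/4$ for suitable $n$ and $\eta$.
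\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.merge}]
We may assume $\eps<\pr(o\in\F)$. Let $\F_1=\F$, and obtain $\F_{j+1}$ from $\F_j$ by Proposition~\ref{p.step}, with $R=j$ and error $\eps_j\le2^{-j}\eps/d$. Choose $n_j\ge j$, increasing in $j$, such that with probability at least $1-2\eps_j$ the set $V(\F_j)\cap B(o,j)$ lies on a path of $\F_{j+1}$ inside $B(o,n_j)$. Then require also that $\eps_{j+1}\le2^{-j}/|E(B(o,n_j))|$.

By the Borel--Cantelli lemma, a.s.\ for all large $j$ this path exists and all $\F_i$ with $i>j$ agree on $B(o,n_j)$. So $\F_j$ converges to an invariant subgraph $P$ that is 2-regular and acyclic, and in which any two vertices are connected. Moreover, $\pr(o\in P)\ge\pr(o\in\F)-\eps>0$. Conditioning $P$ to be nonempty preserves invariance and does not decrease its density.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.ray}]
For (a), take the union of double rays from Corollary~\ref{c.lines}. If it has finitely many lines with positive probability, condition on this event and choose a line uniformly. Otherwise apply Theorem~\ref{t.merge}. For (b), let $g$ be a generator of infinite order. The edges $\{x,xg\}$ form an invariant spanning union of double rays. There are infinitely many of them because $G$ is one-ended, so Theorem~\ref{t.merge} applies.
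\end{proof}

\section{Spanning trees of slow growth}\label{s.tree}

Any invariant spanning tree containing the double ray of Theorem~\ref{t.ray} has linear growth almost surely. For the uniform bound we must choose the rest of the tree with care. The exchange argument in the next lemma is in the spirit of Bondy and Entringer's work on long cycles \cite{BE}.

\begin{lemma}\label{l.two}
Every finite 2-connected graph of maximum degree at most $d$ has a spanning tree in which all balls of radius $r\ge1$ have at most $g(r)=(dr+1)^{7d\sqrt r}$ vertices.
\end{lemma}

\begin{proof}
A \emph{strand} $(H,s,t)$ is a finite graph with vertices $s\ne t$ such that every vertex lies on an $s$--$t$ path. We recursively construct a spanning tree of $H-t$ rooted at $s$. Let $v_0\dots v_m$ be a longest $s$--$t$ path. Call $m$ the \emph{length} and $v_0\dots v_{m-1}$ the \emph{stem} of the strand.

Let $W$ be a component of $H-\{v_0,\dots,v_m\}$. Every vertex of $W$ lies on a path through $W$ between two different vertices $v_j$. Let $i$ be least such that $v_i$ has a neighbour in $W$. If $t$ has no neighbour in $W$, let $W'=H[W\cup\{v_i\}]$. Otherwise let $W'=H[W\cup\{v_i,t\}]$, with the edge $v_it$ added if absent. In the latter case, the block of $W'$ containing $v_it$, with that edge removed, is a strand from $v_i$ to $t$. We call it a \emph{special child}. Its length is at most $m$, and $t$ has smaller degree in it than in $H$.

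Root the block tree of $W'$ at $v_i$, so that each block has a top vertex. The remaining blocks avoid $t$. Partition them into descending chains, each ending in a leaf block. A leaf block has a non-top vertex adjacent to some $v_j\notin W'$, since otherwise that vertex could not lie on a path as above. Here $i<j<m$. The chain together with this edge is a strand from $v_j$ to the top vertex of the chain; we call it an \emph{ordinary child}. A path between its terminals extends to a path from $v_j$ to $v_i$ through $W$. By the maximality of $m$, the child therefore has length at most $j-i\le j$.

The non-terminal vertices of all the children partition $V(H)\setminus\{v_0,\dots,v_m\}$, and each child starts on the stem. Our tree is the union of the stem and the trees of the children. The recursion ends because children have fewer edges. For a 2-connected graph, start with adjacent $s,t$, and append $t$ to the first stem at the end.

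A descending path of length at most $r$ passes through a sequence of strands, each a child of the previous one. Suppose that it moves from a strand other than the first to an ordinary child at $v_j$. Then it has used $j$ edges of that stem, the parent has length greater than $j$, and the child has length at most $j$. Lengths never increase, so these numbers $j$ are distinct positive integers with sum at most $r$. There are at most $\sqrt{2r}$ of them. Also, fewer than $d$ consecutive moves go to special children.

Hence any path of length at most $r$ in the tree is a concatenation of at most $2d(\sqrt{2r}+2)\le7d\sqrt r$ segments of stems. Each segment is determined by its first edge and its length, which gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.tree}]
A one-ended transitive graph is 2-connected. So there is $r_0$ such that each $B(v,1)$ lies in a 2-connected subgraph of $B(v,r_0)$. Unions of these subgraphs over connected F\o lner sets are 2-connected and F\o lner. By Lemma~\ref{l.two} and (A4), $G$ has an invariant spanning forest $F$ with infinite components and with $|B_F(v,r)|\le g(r)$ for all $v$ and $r$.

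Let $P$ be an independent invariant double ray, and call the components of $F-V(P)$ \emph{pieces}. The \emph{depth} of a piece is its distance from $P$ in the graph obtained from $G$ by contracting $P$ and every piece. A \emph{link of depth $i$} is an edge from a piece of depth $i$ to a piece of depth $i-1$, or to $P$ if $i=1$.

Accept all links of depth $1$. Propose each other link by a fair coin, and accept a proposed link of depth $i$ if no other proposed link is within distance $2^i$. Pieces of depth at least $2$ are infinite. So, by finite energy and (A1), every piece has an accepted link leaving it.

Each vertex from which an accepted link leaves points along one such link. Every other vertex outside $P$ points to a neighbour in its piece that is closer, within the piece, to such a vertex. Ties are broken at random. Following the pointers always leads to $P$, so $P$ and the pointers form an invariant spanning tree $T$.

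Condition on $o\in P$, and orient $P$ at random. By mass transport, the sizes of the trees hanging from the successive vertices of $P$ form a stationary sequence with mean $1/\pr(o\in P)$. So $T$ has two ends, and the ergodic theorem gives linear growth.

Along a path that follows the pointers, the depths of successive links decrease by one. If the path has length at most $r$ and contains two links of depth at least $2$, then its largest depth $i$ satisfies $2^i\le r$. So it contains at most $2+\log_2r$ links. Therefore any path of length at most $r$ in $T$ consists of one segment of $P$ and $O(\log r)$ links and paths of $F$. It follows that $|B_T(v,r)|\le g(r)^{O(\log r)}$.
\end{proof}

\section{Bi-Lipschitz subgraphs with $p_c$ close to 1}\label{s.pc}

We first connect the whole boundary of one F\o lner set by a random graph with very few branch points. We then lay translates of this tile over $G$, one after another, each erasing what lies beneath it. Almost all boundary vertices are leaves of the tile's graph. This keeps branch points from accumulating, however many tiles overlap.

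\subsection{One tile}

For $T\subseteq G_\sigma$, let
\[
\Br(T)=\{v\in\sigma:\deg_Tv\ge3\}\cup\{w\in\partial\sigma:\deg_Tw\ge2\}.
\]

\begin{prop}\label{p.tile}
For every $\theta>0$ there are a finite nonempty set $\sigma$ and a random connected graph $T\subseteq G_\sigma$ containing $\partial\sigma$ such that:
\begin{itemize}
\item[\rm(a)] $T$ meets every connected subset of $\sigma$ that is at least as large as the smallest component of $G[\sigma]$;
\item[\rm(b)] $\ex\exp(\theta|\Br(T)\cap S|)\le e^{|S|}$ for every finite $S\subset V$.
\end{itemize}
\end{prop}

\begin{proof}
Choose $L\ge2$ with $16de^{2\theta}/(b\sqrt L)\le1/2$, and put $\beta=|B(o,L)|$. Choose $\eta\in(0,1)$ with $(1+\eta e^{\theta\beta})^\beta\le e^{1/2}$. Take $\sigma$ from Lemma~\ref{l.set}, with this $\eta$ and $s=\beta+1$.

\medskip\noindent{\it Step 1: disjoint paths from the boundary.}
Consider the following flow problem. Every vertex of $\partial\sigma$ is a source, flow may pass along an edge of $G_\sigma$ into any vertex of $\sigma$, and every vertex of $\bar\sigma$ has capacity $1$ and may absorb at most $\eta$. We claim that there is a flow of value $|\partial\sigma|$.

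By the max-flow min-cut theorem, we must show that $|X|+\eta|Y|\ge|\partial\sigma|$ for every $X\subseteq\bar\sigma$, where $Y$ is the set of vertices reachable from $\partial\sigma\setminus X$ avoiding $X$. We may assume $|X|<|\partial\sigma|$, so that $|X\cap\sigma|<|\partial\sigma\setminus X|$. Then $A=(X\cup Y)\cap\sigma$ satisfies $|A|\le|Y|$ and $\partial(\sigma\setminus A)\subseteq X$. The claim follows from Lemma~\ref{l.set}(ii).

Consider systems of disjoint directed paths, possibly trivial, one starting at each vertex of $\partial\sigma$. Their sets $Z$ of terminal vertices are the bases of a matroid (a gammoid). By integrality of flows, the vector $y\in[0,\eta]^{\bar\sigma}$ of absorbed amounts lies in its base polytope. Chekuri, Vondr\'ak and Zenklusen \cite{CVZ} proved that for any point $y$ of a matroid base polytope there is a random base $Z$ with $\pr(S\subseteq Z)\le\prod_{v\in S}y_v$ for all $S$. Take such a $Z$ and a corresponding system of paths.

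Add to these paths the ball of radius $L$ in $G_\sigma$ around each point of $Z$. Then add a maximal family of disjoint $L$-vertex paths in the unused part of $\sigma$. Call the result $T_0$. It contains $\partial\sigma$, and all its components have at least $L$ vertices. It satisfies (a), because a connected set with more than $\beta$ vertices contains an $L$-vertex path. Since $\Br(T_0)\subseteq N_L(Z)$,
\begin{equation}\label{e.T0}
\ex e^{\theta|\Br(T_0)\cap S|}\le\ex e^{\theta\beta|Z\cap N_L(S)|}\le(1+\eta e^{\theta\beta})^{\beta|S|}\le e^{|S|/2}.
\end{equation}

\noindent{\it Step 2: joining the components.}
Suppose that $T_j$ is disconnected and that its components have at least $N=2^jL$ vertices. We claim that each component $C$ has a random path $P_C$ in $G_\sigma$ from $C$ to $T_j-C$, with no inner vertex in $T_j$, such that
\begin{equation}\label{e.cong}
\sum_C\pr(e\in P_C)\le\frac4{b\sqrt N}\qquad\text{for every edge }e.
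\end{equation}
We use the standard ball-growing argument for multiflows. Give the edges lengths $\lambda(e)\ge0$ with total $1$, and let $r_C$ be the $\lambda$-distance from $C$ to $T_j-C$. By the minimax theorem, it suffices to prove $\sum_Cr_C\le4/(b\sqrt N)$. For $t<r_C/2$, let $U_C(t)$ be the set of vertices within $\lambda$-distance $t$ of $C$. It has at least $b\sqrt N$ boundary edges by Lemma~\ref{l.set}(iii). These sets are disjoint for different $C$. So an edge $e$ lies in such a boundary for at most two components $C$, and for each of them on a set of $t$ of measure at most $\lambda(e)$. Integrating over $t$ gives $b\sqrt N\sum_Cr_C/2\le2$, as required.

Sample the paths $P_C$ independently. Add them one by one, stopping each at the first vertex after its start that is already present. The components of the resulting graph $T_{j+1}$ have at least $2N$ vertices. The inner vertices of an added path lie in $\sigma$, so only its two ends can become new branch points. By \eqref{e.cong}, the expected number of paths meeting $S$ is at most $4d|S|/(b\sqrt N)$. Independence gives
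\[
\ex\Big[e^{\theta|(\Br(T_{j+1})\setminus\Br(T_j))\cap S|}\,\Big|\,T_0,\dots,T_j\Big]\le\exp\Big(\frac{4de^{2\theta}|S|}{b\sqrt{2^jL}}\Big).
\]
Let $T$ be the first connected $T_j$. The product of these bounds over $j\ge0$ is at most $e^{|S|/2}$. Together with \eqref{e.T0}, this proves (b).
\end{proof}

\subsection{Overlaying the tiles}

\begin{proof}[Proof of Theorem~\ref{t.pc}]
Choose $\kappa>0$ with $pd^\kappa<1$, and apply Proposition~\ref{p.tile} with $\theta=(2^{d+1}+\log d)/\kappa$. By averaging, we may assume that the law of $T$ is invariant under the stabiliser of $\sigma$.

A \emph{tile} is a set $\tau=\gamma\sigma$ with $\gamma\in\Gamma$. Give each tile an independent copy $T_\tau$ of $\gamma T$ and a uniform \emph{root} $r_\tau\in V(T_\tau)\cap\tau$. Each $\bar\tau$ meets boundedly many other sets $\bar\tau'$. So greedy colouring in the order of i.i.d.\ labels gives an invariant colouring of the tiles by $1,\dots,m$, for a deterministic $m$, in which tiles of the same colour have disjoint sets $\bar\tau$. We take this colouring independent of the graphs $T_\tau$. \emph{Higher} means of larger colour.

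Say that $\tau$ is \emph{responsible} for $v\in\bar\tau$ if no higher tile has the same intersection with $B(v,1)$. At most $2^{d+1}$ tiles are responsible for $v$, and the highest tile containing $v$ is one of them.

Let $K_0=G$. To get $K_i$ from $K_{i-1}$, do the following for each tile $\tau$ of colour $i$. Delete the vertices in $\tau$ together with their edges, and insert the subgraph of $T_\tau$ induced on $\tau$. Then treat each $w\in\partial\tau$ as follows.
\begin{itemize}
\item[(R1)] If $w$ lies in a higher tile, or if $w\in\Br(T_\tau)$ and $\tau$ is responsible for $w$, insert $w$ and all edges of $T_\tau$ at $w$.
\item[(R2)] Otherwise, if $w$ has just lost an edge, insert one uniformly chosen edge of $T_\tau$ at $w$.
\end{itemize}
Put $K=K_m$.

\medskip\noindent{\it Step 1: $K$ has few paths.}
Just after the highest tile $\tau\ni v$ is processed, all edges at $v$ belong to $T_\tau$. Later, the degree of $v$ can increase only through the second clause of (R1). So every vertex of the set $\Br(K)=\{v:\deg_Kv\ge3\}$ lies in $\Br(T_{\tau'})$ for some tile $\tau'$ responsible for it. Condition on the colouring, and apply Proposition~\ref{p.tile}(b) to each tile and the part of $S$ for which it is responsible. By independence,
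\begin{equation}\label{e.sparse}
\ex\exp(\theta|\Br(K)\cap S|)\le\exp(2^{d+1}|S|).
\end{equation}

Consider the self-avoiding paths of length $n\ge1$ in $K$ from a fixed vertex. Non-backtracking random walk follows any such path having at most $\kappa n$ vertices in $\Br(K)$ with probability at least $\frac12d^{-\kappa n}$. So there are at most $2d^{\kappa n}$ of these paths. By \eqref{e.sparse}, the expected number of the others is at most
\[
d^n\exp\big(2^{d+1}(n+1)-\theta\kappa n\big)=\exp(2^{d+1}).
\]
Thus the expected total number is $O(d^{\kappa n})$.

\medskip\noindent{\it Step 2: $K$ is undistorted.}
Let $\psi_i:V\to V$ send each tile of colour $i$ to its root and fix all other vertices. Put $\phi_i=\psi_m\circ\dots\circ\psi_{i+1}$, with $\phi_m$ the identity. Then $\phi_i$ maps $V(K_i)$ into $V(K)$, and it moves points by at most $R=m|\bar\sigma|$ in $G$. For $\tau$ of colour $i$, let $\rho_\tau=\phi_i(r_\tau)$. Write $x\approx y$ if $\dist_K(x,y)$ is bounded by a deterministic constant. We only ever chain a bounded number of such relations.

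We prove three statements by downward induction on $i$.
\begin{itemize}
\item[(I$_i$)] $\phi_i(x)\approx\phi_i(y)$ for every edge $xy$ of $K_i$.
\item[(II$_i$)] $\phi_i(x)\approx\rho_\tau$ if $\tau$ has colour $i$ and $x\in V(T_\tau)\cap\tau$.
\item[(III$_i$)] $\rho_\tau\approx\rho_{\tau'}$ if $\tau$ and $\tau'$ intersect and have colours at least $i$.
\end{itemize}
Statements (I$_m$) and (III$_{m+1}$) are trivial. If $x$ lies in a tile of colour greater than $i$, then $\phi_i(x)=\rho_{\tau''}$ for the lowest such tile $\tau''$. So (III$_{i+1}$) implies
\begin{equation}\label{e.star}
\phi_i(x)\approx\rho_{\tau'}\quad\text{whenever $x\in\tau'$ and $\tau'$ has colour greater than $i$.}
\end{equation}
Now assume (I$_i$) and (III$_{i+1}$).

For (II$_i$), follow a path in $T_\tau$ from $x$ to $r_\tau$. Its edges inside $\tau$ belong to $K_i$. Its other edges come in pairs $uw,wu'$, with $u,u'\in\tau$ and $w\in\partial\tau\cap\Br(T_\tau)$. If $\tau$ is responsible for $w$, both edges belong to $K_i$. If not, a higher tile contains $u$ and $u'$, and $\phi_i(u)\approx\phi_i(u')$ by \eqref{e.star}.

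For (III$_i$), let $\tau$ have colour $i$, let $\tau'$ be higher, and let $A$ be a component of $G[\tau']$ meeting $\tau$. If $A\subseteq\tau$, Proposition~\ref{p.tile}(a) gives $x\in A\cap V(T_\tau)$, and $\rho_\tau\approx\phi_i(x)\approx\rho_{\tau'}$. Otherwise $A$ contains some $w\in\partial\tau$. By (R1), an edge $xw$ of $T_\tau$ belongs to $K_i$, and $\rho_\tau\approx\phi_i(x)\approx\phi_i(w)\approx\rho_{\tau'}$.

For (I$_{i-1}$), the only nontrivial case is an edge $xy$ with $x\in\tau$ and $y\in\partial\tau$, where $\tau$ has colour $i$. Then $y$ loses an edge, so $K_i$ contains an edge $x'y$ of $T_\tau$. Hence
\[
\phi_{i-1}(y)=\phi_i(y)\approx\phi_i(x')\approx\rho_\tau=\phi_{i-1}(x).
\]
This completes the induction. By (I$_0$), the map $\phi_0:G\to K$ is Lipschitz.

Let $x\in V(K)$, and let $\tau$, of colour $i$, be the last tile that inserted $x$. No higher tile contains $x$, and $x$ is equal or $K_i$-adjacent to some $u\in V(T_\tau)\cap\tau$. Therefore
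\[
x=\phi_i(x)\approx\phi_i(u)\approx\rho_\tau\approx\phi_0(u)\approx\phi_0(x).
\]
It follows that $\dist_K\le C\dist_G$ on $V(K)$, for a deterministic $C$.

\medskip\noindent{\it Step 3: the spanning subgraph.}
Every vertex is within distance $R$ of $K$. Obtain $H$ from $K$ by joining each vertex outside $K$ to a uniformly chosen neighbour closer to $K$. Then $H$ is invariant and spanning, and it is bi-Lipschitz by Step 2. The added edges form trees of depth at most $R$, each meeting $K$ in one vertex. So by Step 1, the expected number of self-avoiding paths of length $n$ from $o$ in $H$ is $O(d^{\kappa n})$. The expected size of the Bernoulli$(p)$ cluster of $o$ is thus $O(\sum_n(pd^\kappa)^n)$, which is finite.
\end{proof}

\section{On the remaining questions}

Theorem~\ref{t.ray} stops short of (Q3), since every merge in Section~\ref{s.ray} may lose some vertices. Theorem~\ref{t.merge} does remove connectivity as an obstacle to the asymptotic version. That version would follow for all one-ended amenable transitive graphs from a positive answer to the next question.

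\begin{quest}
Does every one-ended amenable transitive graph contain invariant unions of infinitely many disjoint double rays with density arbitrarily close to $1$?
\end{quest}

The proof of Theorem~\ref{t.pc} relies on finite tiles with small boundary, so it leaves (Q1) open for nonamenable groups. Infinite Kazhdan groups have cost 1 \cite{HP} and are a natural test case.

\begin{quest}
Does every Cayley graph of an infinite Kazhdan group have invariant connected spanning subgraphs with $p_c$ arbitrarily close to $1$?
\end{quest}

\end{document}
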